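# An exact mapping between scattering length and magnetic field for cesium, with bounds on the model error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the form of the scattering length a(B) for two identical bosonic alkali-metal atoms in their lowest Zeeman state, for arbitrary singlet and triplet potentials. The five s-wave channels and the nonlinear Zeeman effect are treated exactly. For Cs above 423 G, under a condition on the triplet potential alone, an explicit transform of a(B) is a Pick function. A few calibration values then give upper and lower bounds on a(B) that hold for every singlet potential. Between 750 G and 920 G, each additional value reduces the guaranteed error tenfold. Five exact values fix the pole of the broad resonance to 0.07 G and the scattering length at the first Efimov resonance to 0.12%. The spin-dipolar coupling is not included.

## I. Introduction

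Experiments on ultracold Cs control the magnetic field B, but are interpreted in terms of the scattering length a [1]. Studies of Efimov physics are especially sensitive to the conversion between the two [2–4]. The standard conversion is the coupled-channel model M2012 of Berninger *et al.* [5], which has six fitted parameters and superseded the model of Ref. [6].

The uncertainties quoted for M2012 are statistical. They exclude the error due to the assumed shapes of the potentials, which the authors were unable to estimate. The same model error remains unquantified in the measurement of the Efimov period [4].

Analytic mappings are also available. Lange *et al.* [7] derived a product formula from coupled square wells. Jachymski and Julienne [8] derived it from quantum-defect theory, added an empirical linear drift of the background, and fitted M2012 to about 1%. Simoni [9] gave a general pole expansion and showed that the poles are real when the differential magnetic moments share one sign. All three take the bare levels to tune linearly with B, and none bounds its error over a class of potentials.

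Here we derive such bounds. The tool is the theory of Pick functions, which are analytic in the upper half-plane and have non-negative imaginary part there [10]. They are familiar in scattering as functions of energy [11,12]. The difficulty with the magnetic field is that the spin state of the entrance channel changes with B, so a(B) itself need not be a Pick function. Our main step is to find a variable and a transform that restore this property exactly.

Section II describes the spin states and Sec. III reduces the coupled equations. Section IV derives the mapping and the bounds, and Sec. V applies them to Cs. Section VI summarizes the results and their limits.

## II. Spin states of the atom pair

Consider two atoms of half-integer nuclear spin I ≥ 3/2 and hyperfine constant ζ > 0, each in the state f = m_f = I − 1/2. We use units with ζ = ħ²/2μ = 1 and define

$$
\delta=I-\tfrac12+\frac{(g_e-g_n)\mu_{\rm B}B}{\zeta},\qquad
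\lambda=\delta^2,\qquad \Omega=\sqrt{\lambda+2I}. \tag{1}
$$

We consider fields with δ > 0. Ω is the splitting of the two atomic states with m_f = I − 1/2. For Cs, I = 7/2, ζ/h = 2.298 GHz and δ = 3 + B/(819.8 G).

There are five exchange-symmetric pair states with M_F = 2I − 1. Labeling each atom by its electron spin and m_I, they are

- |1⟩ = |↓ I, ↓ I⟩,
- |2⟩ = |↓ I, ↑ I−1⟩,
- |3⟩ = |↑ I−1, ↑ I−1⟩,
- |4⟩ = |↑ I, ↓ I−1⟩,
- |5⟩ = |↑ I, ↑ I−2⟩.

Measured from the entrance threshold, the hyperfine and Zeeman Hamiltonian is

$$
M=\Omega+
\begin{pmatrix}-\delta&\sqrt I&0\\ \sqrt I&0&\sqrt I\\0&\sqrt I&\delta\end{pmatrix}
\oplus
\begin{pmatrix}1&\sqrt{I-\frac12}\\ \sqrt{I-\frac12}&\delta\end{pmatrix}. \tag{2}
$$

The first block gives thresholds 0, Ω and 2Ω, on which |2⟩ has weights I/Ω², 1 − 2I/Ω² and I/Ω². The second block gives two further positive thresholds.

This space contains only one electronic singlet state, |S⟩ = (|4⟩ − |2⟩)/√2. The singlet fraction of the entrance channel is therefore

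$$
p=\frac{I}{2\Omega^2}. \tag{3}
$$

## III. Theoretical model

We use the Hamiltonian of Ref. [5] restricted to s waves,

$$
H=H_1+W(R)\,|S\rangle\langle S|+M,\qquad
H_1=-\frac{d^2}{dR^2}+V_1(R), \tag{4}
$$

where W = V₀ − V₁ is the difference between the singlet and triplet potentials. The wavefunction vanishes at some R_min. We assume that V₁ and W are real and bounded, that ∫R²(|V₁| + |W|) dR is finite, and that the triplet scattering length a_T is finite.

### A. Reduction to the singlet component

Let u be the regular zero-energy solution of H₁, with u ≃ R − a_T at large R. Let v be the solution that tends to 1. The zero-energy Green function is u(R_<)v(R_>). Write W = DJD, with D = |W|^{1/2} and J = ±1, and put f = Du.

The field enters through the function

$$
\Gamma(x)=\langle S|(x+M)^{-1}|S\rangle=\tfrac12[\Gamma_1(x)+\Gamma_2(x)]. \tag{5}
$$

From Eq. (2),

$$
\begin{aligned}
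\Gamma_1&=\frac1{x+\Omega}+\frac{2I}{x(x+\Omega)(x+2\Omega)}
=\frac{1-2I/x^2}{x+\Omega}+\frac{4I/x^2}{x+2\Omega},\\
\Gamma_2&=\left[x+\Omega+1-\frac{I-\frac12}{x+\Omega+\delta}\right]^{-1}.
\end{aligned} \tag{6}
$$

Define G = DΓ(H₁)D. The entrance term p/x in Γ is understood as the zero-energy Green function, which is the limit of the resolvent between the factors D.

Projecting the Lippmann–Schwinger equation onto |S⟩ gives

$$
D\psi_S=\sqrt p\,f-G\phi,\qquad \phi=JD\psi_S .
$$

Thus (J + G)φ = √p f. At large R the entrance component is R − a_T − √p⟨f|φ⟩, so

$$
a=a_T+p\,Q,\qquad Q=\langle f|(J+G)^{-1}|f\rangle . \tag{7}
$$

The operator G is compact. It is meromorphic in λ on the plane cut along (−∞, 0], with finite-rank poles where a closed-channel triplet level meets threshold. It tends to zero as λ → +∞. The meromorphic Fredholm theorem [13] then shows that Q is meromorphic on the cut plane.

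Put χ_λ = D(J + G(λ))⁻¹f. The resolvent identity gives

$$
\frac{Q(\lambda)-Q(\lambda')^*}{\lambda-\lambda'^*}
=-\int\frac{\Gamma(x,\lambda)-\Gamma(x,\lambda')^*}{\lambda-\lambda'^*}\;
d\langle\chi_{\lambda'}|E(x)|\chi_\lambda\rangle , \tag{8}
$$

where E is the spectral measure of H₁. The singlet potential appears only in χ. The sign of the kernel is decided by the explicit function Γ.

### B. Field dependence of Γ

**Lemma 1.** *If x > 0 or x ≤ −√(2I), then −Γ(x) is a Pick function of λ. If −√(2I) < x < 0, it is a Pick function plus one real simple pole.*

For Im λ > 0, both δ and Ω lie in the open first quadrant. The bracket in Eq. (6) then has positive imaginary part, so Im Γ₂ < 0 for all real x.

For x > 0, both terms in the first form of Γ₁ have negative imaginary part. For x ≤ −√(2I), both coefficients in the second form are non-negative, so again Im Γ₁ < 0.

In the remaining case put x = −ξ and K = 2I/ξ² > 1. Using 1/(Ω − c) = 2c/(Ω² − c²) + 1/(Ω + c),

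$$
\Gamma_1=-\frac{2(K-1)\xi}{\Omega^2-\xi^2}+\frac{K\xi}{\Omega^2-\xi^2/4}
+\frac1{\Omega+\xi}+\frac{K\xi}{2(\Omega+\xi)(\Omega+\xi/2)} .
$$

The first term is a simple pole in λ. The other three have negative imaginary part. ∎

For Cs, most of the exceptional interval can be removed by using the positive margin supplied by Γ₂.

**Lemma 2.** *Let I = 7/2, Re Ω > 4.4 and Im Ω > 0. Then Im Γ(x) ≤ 0 for every real x outside (−0.95, 0].*

By Lemma 1, only x = −ξ with 0.95 ≤ ξ < √7 remains. For these ξ, Γ is analytic on the closed quadrant, real on its lower edge, and zero at infinity. By the maximum principle it suffices to take Ω = X + iY with X = 4.4 and Y > 0.

Write δ = r + iXY/r. The relation δ² = Ω² − 7 gives

$$
r^2=X^2-\frac{7r^2}{r^2+Y^2},\qquad\text{so}\qquad 12.36\le r^2\le X^2. \tag{9}
$$

Put s = Ω − ξ, q = s + δ and η = |1 − 3/q|. Equation (9) implies Im q ≥ 2Y. It also implies Re q > 3/2, so η ≤ 1. Equation (6) now gives

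$$
-\frac{2|s|^2}{Y}\,{\rm Im}\,\Gamma\ \ge\ T-A,
$$

where

$$
A=\frac{7X/\xi-21/4}{(X-\xi/2)^2+Y^2}-1,\qquad
T=\Big(1+\frac6{|q|^2}\Big)\Big(\frac{|s|}{|s|+\eta}\Big)^2 .
$$

A decreases with Y. It also decreases with ξ, because ∂_ξ ln(A + 1) ≤ −1/ξ + 1/(X − ξ/2) < 0. Table I shows that T > A in four regions that cover all cases.

**Table I.** Bounds used in Lemma 2.

| ξ | Y | Lower bound on \|s\| | Upper bound on A | Lower bound on T |
|---|---|---|---|---|
| 0.95 to 1.1 | ≤ 1.25 | 3.3 | 0.764 | 0.769 |
| 0.95 to 1.1 | ≥ 1.25 | 3.528 | 0.602 | 0.607 |
| 1.1 to 1.6 | any | 2.8 | 0.535 | 0.542 |
| 1.6 to √7 | any | 1.75 | 0.081 | 0.404 |

The last three rows use only T ≥ [|s|/(|s| + 1)]². In the first row, Eq. (9) gives r ≤ 3.626, so 6.8 ≤ Re q ≤ 7.08 and Im q ≤ 2.82. On this rectangle η increases with both Re q and Im q. Hence |q|² ≤ 58.1 and η ≤ 0.651, which gives the stated bound. ∎

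## IV. Mapping between scattering length and magnetic field

### A. General alkali-metal atoms

Let ν be the number of s-wave triplet levels bound by less than √(2I) ζ.

**Theorem 1.** *For any potentials allowed in Sec. III, let Q = (a − a_T)/p. For any points λ_j of the upper half-plane at which Q is regular, the matrix*

$$
\frac{Q(\lambda_j)-Q(\lambda_k)^*}{\lambda_j-\lambda_k^*}
$$

*has at most ν negative eigenvalues. If ν = 0, there is a positive measure ρ such that*

$$
a(B)=a_T+\frac{I}{2\Omega^2}\left[\int Wu^2\,dR+\int\frac{d\rho(t)}{t-\lambda}\right]. \tag{10}
$$

A Pick function has a positive semidefinite difference-quotient matrix [10]. The entrywise product of two such matrices is also positive semidefinite. By Lemma 1, every part of the spectrum of H₁ therefore contributes a positive semidefinite matrix to Eq. (8), except for the ν shallow levels. Each of these is nondegenerate and adds at most one negative term of rank one. This proves the first statement.

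For ν = 0, Q is a Pick function. It is regular at large positive λ and tends to ⟨f|J|f⟩ = ∫Wu² dR. Its Nevanlinna representation [10] then reduces to Eq. (10). ∎

In the terminology of Ref. [14], Q is a generalized Nevanlinna function. In Eq. (10), point masses at t > 0 are the Feshbach resonances. The rest of ρ lies at t ≤ 0 and, with the prefactor 1/Ω², replaces the empirical background.

For ⁷Li, √3 ζ/h = 0.70 GHz and the highest triplet level lies near −12 GHz [15]. Thus ν = 0, and Ω²(a − a_T) increases between poles whatever the singlet potential.

### B. Cesium at high field

For Cs, √7 ζ/h = 6.08 GHz, and the triplet levels listed in Ref. [5] give ν = 5. Lemma 2 disposes of the two deepest. The other three can be removed because the closed channels are confined to short range.

We set W and the four closed-channel components to zero beyond a radius R_c, while the entrance channel keeps V₁ out to infinity. Section V A shows that this truncation is very small.

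Let H_c be H₁ with a hard wall at R_c. Let a_c be the scattering length of the zero-energy solution of H₁ that vanishes at R_c. We choose two reference lengths a₁ and a₂ and require the following.

**Condition T.** H_c has no eigenvalue in (−0.95ζ, 0], and a_c ≤ a₁ < a₂ ≤ a_T.

This condition involves only the triplet potential. We exclude the trivial case of constant a(B).

**Theorem 2.** *Under Condition T, for every singlet potential,*

$$
\Psi=\frac1{\Omega^2}\,\frac{a-a_1}{a_2-a} \tag{11}
$$

*is a Pick function of Λ = (Ω − 4.4)². On the physical range Ω > 4.4, which is B > 423 G to the nearest gauss, its only singularities are simple poles where a = a₂.*

Put τ = 1/(a_T − a_c). The solution v + τu is asymptotically proportional to R − a_c, so it vanishes at R_c. The zero-energy Green function of H_c is therefore that of H₁ plus τu(R)u(R′). The closed channels already use H_c, so

$$
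G=G_c-p\tau|f\rangle\langle f|,\qquad G_c=D\,\Gamma(H_c)\,D .
$$

Define Q_c = ⟨f|(J + G_c)⁻¹|f⟩. The rank-one inversion formula and Eq. (7) give

$$
-\frac1{Q_c}=-\frac1Q-p\tau=\frac{I\tau}{2\Omega^2}\,\frac{a-a_c}{a_T-a}. \tag{12}
$$

The quadrant Re Ω > 4.4, Im Ω > 0 is the upper half-plane of Λ. There Im G_c ≤ 0, by Lemma 2 and Condition T. Equation (8), with H_c in place of H₁ and λ′ = λ, then gives Im Q_c ≥ 0. Hence −1/Q_c is a Pick function. This proves the theorem for (a₁, a₂) = (a_c, a_T).

For other reference lengths, write Ψ[a₁, a₂] for Eq. (11). Then

$$
\begin{aligned}
\Psi[a_1,a_T]&=\kappa\,\Psi[a_c,a_T]-(1-\kappa)/\Omega^2,\\
-1/\Psi[a_1,a_2]&=-\kappa'/\Psi[a_1,a_T]+(1-\kappa')\,\Omega^2,
\end{aligned}
$$

with κ = (a_T − a₁)/(a_T − a_c) and κ′ = (a₂ − a₁)/(a_T − a₁). Both constants lie in (0, 1]. Since Ω² and −1/Ω² have positive imaginary part in the quadrant, both steps preserve the Pick property. Finally, real poles of a Pick function are simple. ∎

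Two features of Eq. (11) are useful. It requires only a lower bound on a_T, which is poorly known. Also, Ψ is regular at a Feshbach resonance, where it equals −1/Ω², so information passes through the pole from positive to negative a.

### C. Bounds from calibration values

Take an interval B₋ < B < B₊ in the range of Theorem 2 on which a ≠ a₂. Define

$$
w=\sqrt{\frac{\Lambda-\Lambda_-}{\Lambda_+-\Lambda}},\qquad
Z(w)=w\,\frac{\Psi-\Psi_0}{w^2-w_0^2}, \tag{13}
$$

where subscripts denote values at the corresponding fields. Suppose that a is known at distinct fields B₀, …, B_m in the interval. Starting from Z₁ = Z, define

$$
Z_k(w)=c_k\,\frac{w+w_kZ_{k+1}(w)}{w_k+wZ_{k+1}(w)},\qquad c_k=Z_k(w_k), \tag{14}
$$

for k = 1, …, m. The calibration values determine the c_k successively. If some Z_k is identically 0 or ∞, the recursion stops and Ψ is determined exactly.

The recursion is that of Richards [16], and the resulting bounds are multipoint Padé bounds for Stieltjes functions [17]. Theorem 2 is what makes them applicable here.

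**Theorem 3.** *At each field in the interval, Ψ lies between the two values obtained by setting Z_{m+1} = 0 and Z_{m+1} = ∞. These bounds are optimal among Pick functions regular on the interval. Any two pairs of potentials that satisfy the hypotheses and share the calibration values obey*

$$
|\tilde\Psi-\Psi|\le\epsilon\,|\Psi-\Psi_0|,\qquad
\epsilon=\frac{4\beta}{1-2\beta},\qquad
\beta=\prod_{k=1}^m\frac{|w-w_k|}{w+w_k}, \tag{15}
$$

*provided that β < 1/2.*

The variable w² is an increasing Möbius function of Λ. Thus Ψ is a Pick function of w² that is regular for w² > 0. Its Nevanlinna representation gives

$$
Z=bw+\int_{[0,\infty)}\frac{w\,d\sigma(t)}{w^2+t},\qquad b\ge0,\quad \sigma\ge0. \tag{16}
$$

Hence Re Z ≥ 0 for Re w > 0. Equation (14) is equivalent to

$$
\frac{Z_k-c_k}{Z_k+c_k}=\frac{w-w_k}{w+w_k}\;\frac{1-Z_{k+1}}{1+Z_{k+1}} .
$$

By the Schwarz lemma, each Z_{k+1} also has non-negative real part. For w > 0 it is real, so Z_{m+1}(w) lies in [0, ∞]. Each step of Eq. (14) is monotone in Z_{k+1}, which proves the bounds.

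The two extreme choices give odd rational functions with non-negative real part. By Foster's theorem [18] these have the form (16), so they correspond to Pick functions with the given calibration values. This proves optimality.

For Eq. (15), fix w > 0 and put c = Z(w). The difference between (Z̃ − c)/(Z̃ + c) and (Z − c)/(Z + c) is bounded by 2 in the right half-plane and vanishes at w₁, …, w_m. Dividing out these zeros gives |Z̃ − Z|/(Z̃ + Z) ≤ 2β at w, and Eq. (15) follows. ∎

The gap closes geometrically. Each factor in β equals tanh(|ln w − ln w_k|/2). If a working range has half-length h in ln w, and the ln w_k are its Chebyshev nodes, then throughout that range

$$
\beta\le2\,(h/4)^m. \tag{17}
$$

For atoms with ν = 0, Theorem 3 also holds between resonances with Q and λ in place of Ψ and Λ, and no truncation is needed.

## V. Model error for cesium

### A. Conditions on the triplet potential

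We choose R_c = 58 a₀, a₁ = 800 a₀ and a₂ = 2400 a₀. The following checks use the long-range potential and semiclassical estimates. They support Condition T for Cs and are not part of the proofs.

*Reference lengths.* The published values of a_T, 2440 a₀ and 2858 a₀ [5,6], both exceed a₂. For a pure −C₆/R⁶ tail with R_vdW = 101 a₀, the wall gives a_c ≈ 670 a₀. The C₈ term lowers this to about 500 a₀. Both are below a₁.

*Level spectrum.* For large a_T, the zero-energy solution is close to √R J_{1/4}(2R_vdW²/R²). Its outer nodes are at 85.7, 58.8 and 47.5 a₀, with one more near a_T. Three nodes lie outside R_c, so the wall removes the three highest levels.

The fourth level lies at −2.4 GHz [5] and has its turning point at 52 a₀. Matching to Airy functions shows that the wall raises it by about 0.06 GHz. It therefore stays below −0.95ζ/h = −2.18 GHz.

*Truncation.* All closed thresholds exceed 10.1 GHz, with turning points at about 41 a₀ or less. The WKB attenuation of the probability density at R_c is about 2 × 10⁻⁷. The exchange splitting there is negligible.

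### B. Region around 800 G

We take B₋ = 650 G and B₊ = 1200 G, and consider potentials for which a does not cross a₂ between these fields. This is the expected behavior with a single s-wave resonance in the interval. Extrapolating the s-wave term fitted in Ref. [8] gives a ≈ 3400 a₀ at 650 G and a ≈ 2000 a₀ at 1200 G.

Equations (1) and (13) give Λ₋ = 0.05040 and Λ₊ = 0.62246. The working range 750 to 920 G corresponds to 0.3270 ≤ w ≤ 0.7272, so h < 0.4. Equations (15) and (17) then give

$$
\epsilon\le8.1\times10^{-m}\qquad(m\ge3). \tag{18}
$$

We place B₀ at the zero crossing near 881 G. For m = 4, the other calibration fields are approximately 755, 793, 859 and 912 G.

To convert Eq. (18) into an error in a, we use

$$
\Omega^2(\Psi-\Psi_0)=\frac{(a_2-a_1)\,a}{a_2(a_2-a)}+\frac{a_1}{a_2}\Big(\frac{\Omega^2}{\Omega_0^2}-1\Big).
$$

At the pole and at both Efimov resonances, the second term is 2% of the first. To first order in ε, the error in 1/a at these fields is therefore at most about 1.02 ε |1/a − 1/a₂|.

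Table II lists the consequences. The pole shifts use the pole strength a_bgΔ = 2.0 × 10⁵ a₀ G from Ref. [8]. The Efimov resonances are at a = −963 a₀ and a = −20 190 a₀ [4].

**Table II.** Largest model error of the s-wave mapping, to first order in ε, for exact calibration values. The last row gives the statistical uncertainties of M2012 [4,5] for scale.

| Calibration fields | ε | Pole position | a at first Efimov resonance | a at second Efimov resonance |
|---|---|---|---|---|
| 4 | 8.1 × 10⁻³ | 0.7 G | 1.2% | 8% |
| 5 | 8.1 × 10⁻⁴ | 0.07 G | 0.12% | 0.8% |
| 6 | 8.1 × 10⁻⁵ | 0.007 G | 0.012% | 0.08% |
| M2012, statistical | | 0.6 G (95%) | 0.6% (1σ) | 5% (1σ) |

With five calibration values, the worst case over all admissible potentials is below the statistical uncertainty of M2012. With six, the number of parameters in M2012, it is at least 50 times smaller.

The placement of the fields matters. The s-wave data fitted in Ref. [5] lie at 880.9, 890.5, 899.9 and 915.7 G, all on one side of the pole. Exact values of a at these four fields would give β = 1.0 × 10⁻³ at 853 G and β = 0.016 at the pole. The resulting bounds are 0.6% in a at the first Efimov resonance, but only about 6 G in the pole position. Adding one value at 750 G, where a is large and positive, reduces the latter to 0.6 G.

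## VI. Conclusion

We have derived the form of a(B) for the five-channel s-wave Hamiltonian, with the full Breit–Rabi dependence and no assumed shape for the potentials. For Cs at high field, it yields two-sided bounds that converge geometrically with the number of calibration values. To our knowledge, these are the first bounds on the model error left open in Ref. [5]. They also replace the empirical background of earlier analytic mappings by an exact representation.

The result falls short of a replacement for the numerical M2012 table in three respects.

1. The spin-dipolar coupling is omitted. The d-, g- and i-wave resonances must be added separately, for example as in Ref. [8], and our bounds do not cover that step. The 820 G resonance alone changes a by about 3% at 853 G.
2. Table II assumes exact values of a at the calibration fields. Measurement errors, and errors in converting binding energies to a, must be propagated through Eq. (14). We do not claim that existing data give a more precise pole position than 786.8(6) G.
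3. The proof of Theorem 2 does not extend to fields below 423 G, where only Theorem 1 applies to Cs.

## References

1. C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).
2. T. Kraemer *et al.*, Nature **440**, 315 (2006).
3. M. Berninger *et al.*, Phys. Rev. Lett. **107**, 120401 (2011).
4. B. Huang, L. A. Sidorenkov, R. Grimm, and J. M. Hutson, Phys. Rev. Lett. **112**, 190401 (2014).
5. M. Berninger *et al.*, Phys. Rev. A **87**, 032517 (2013); arXiv:1212.5584.
6. C. Chin *et al.*, Phys. Rev. A **70**, 032701 (2004).
7. A. D. Lange *et al.*, Phys. Rev. A **79**, 013622 (2009).
8. K. Jachymski and P. S. Julienne, Phys. Rev. A **88**, 052701 (2013).
9. A. Simoni, arXiv:2108.04712 (2021).
10. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).
11. E. P. Wigner, Ann. Math. **53**, 36 (1951).
12. S. Elhatisari, S. König, D. Lee, and H.-W. Hammer, Phys. Rev. A **87**, 052705 (2013).
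13. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, 1978), Theorem XIII.13.
14. M. G. Krein and H. Langer, Math. Nachr. **77**, 187 (1977).
15. P. S. Julienne and J. M. Hutson, Phys. Rev. A **89**, 052715 (2014).
16. P. I. Richards, Duke Math. J. **14**, 777 (1947).
17. J. Gilewicz, M. Pindor, J. J. Telega, and S. Tokarzewski, J. Comput. Appl. Math. **178**, 247 (2005).
18. R. M. Foster, Bell Syst. Tech. J. **3**, 259 (1924).
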